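\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\overline{\Q}}
\newcommand{\bQl}{\overline{\Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
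\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\title[A parity obstruction for Shimura varieties]{A parity obstruction for Galois representations in the cohomology of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Galois representations of Hilbert modular forms of parallel weight two can be obtained from the intersection cohomology of Shimura varieties, allowing finite extensions, twists and tensor operations. That our criterion is sufficient is proved unconditionally. That it is necessary is deduced from the conjectures of Arthur and Kottwitz, by an argument uniform in the Shimura datum. The same obstruction applies to certain polarized representations of every dimension divisible by four.
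\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a cuspidal Hilbert modular eigenform over a totally real field $F$, with all weights at least two and of the same parity. One expects its $\ell$-adic representation $\rho_\pi\colon \Gamma_F\to\GL_2(\bQl)$ to come from geometry, and in parallel weight two from an abelian variety. When $[F:\Q]$ is odd, or $\pi$ is square-integrable at a finite place, $\rho_\pi$ is found in the cohomology of a Shimura curve (\cite{carayol}). When some weight exceeds two, Blasius and Rogawski (\cite{br}) found it in the cohomology of a unitary Shimura surface. This leaves the forms of parallel weight two, over fields of even degree, that are principal series at every finite place. Their Galois representations were constructed by congruences (\cite{taylor}), and in general they are not known to come from geometry. Blasius (\cite{blasius}) realized $\Sym^2\rho_\pi$ in a Shimura variety and, for rational eigenvalues, derived the expected elliptic curve from Deligne's conjecture that Hodge classes are absolute Hodge. In this paper we ask whether $\rho_\pi$ itself could be found by a cleverer choice of Shimura variety.

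For quaternion algebras and for unitary groups in few variables the attempt fails because of a sign, and it is folklore that it should always fail. There is, however, a great deal of room in which to look. One may enlarge $F$, embed any tensor construction on the conjugates of $\rho_\pi$ in the L-group of any group of Hermitian type, add auxiliary summands, and pass to non-tempered parameters, for which a global root number enters the multiplicity formula and might reverse the sign. The closest general study that we know is that of Johansson and Thorne (\cite{jt}). They deduce from the standard conjectures on Shimura varieties that strongly irreducible subquotients of the cohomology are conjugate self-dual up to twist. Every $\rho_\pi$ satisfies that condition. Working, as they do, from the conjectural description of the cohomology, we find a second condition, which some $\rho_\pi$ do not satisfy.

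Call a strongly irreducible Galois representation \emph{of Shimura type} if, on an open subgroup, it is a subquotient of a tensor product of characters, intersection cohomology groups of Shimura varieties with automorphic coefficients, and their duals. For $\pi$ without complex multiplication there is a smallest field $F_0\subset F$ to which $\rho_\pi$ descends up to twist. We call it the field of moduli, and write $\rho_0$ for the descent (Proposition \ref{descent}). We say that $\rho_0$ is \emph{principal} at a finite place if its Frobenius-semisimple Weil--Deligne representation there is a sum of two characters.

\begin{thm}[See Theorems \ref{sufficient} and \ref{necessary}]\label{introhilbert}
Let $\pi$ have parallel weight two and no complex multiplication.
\begin{enumerate}
\item If $[F_0:\Q]$ is odd, or if $\rho_0$ fails to be principal at some finite place of $F_0$, then $\rho_\pi$ is of Shimura type.
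\item Assume the conjectures of Arthur and Kottwitz, in the form of Hypothesis \ref{AK}. In all other cases $\rho_\pi$ is not of Shimura type.
\end{enumerate}
\end{thm}

Part (2) applies to representations that certainly come from geometry. It covers every non-CM elliptic curve with everywhere good reduction over a real quadratic field that is not geometrically isogenous to its conjugate (Corollary \ref{curves}).

There is a parallel gap in higher dimension. Shin's construction (\cite{shin}) of the Galois representations of polarized automorphic forms on $\GL_n$ omits the case in which the Hodge--Tate weights fall into consecutive pairs, and Chenevier and Harris (\cite{ch}) treat this case by $p$-adic interpolation. Our second result shows that here too some such device is needed.

\begin{thm}[See Theorem \ref{polarized}]\label{intropol}
Assume Hypothesis \ref{AK}. Let $K$ be imaginary quadratic, let $4\mid n$, and let $\rho\colon\Gamma_K\to\GL_n(\bQl)$ be geometric, with $\rho^c$ isomorphic to a twist of $\rho^\vee$. Suppose that:
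\begin{itemize}
\item The Zariski closure of the image of $\rho$ contains $\SL_n$.
\item At each embedding of $K$, the Hodge--Tate weights can be partitioned into pairs of consecutive integers.
\item At each finite place $w$, the Frobenius-semisimple Weil--Deligne representation is a direct sum of two subrepresentations of dimension $n/2$, which are isotropic for the conjugate self-duality if $w=w^c$.
\end{itemize}
Then $\rho$ is not of Shimura type.
\end{thm}

The positive result combines Tate's lifting theorem with potential automorphy and solvable descent. For the negative results we consider the element $z=-1$ in the derived monodromy group of the induced representation $\Ind^{\Q}\rho$. It acts canonically on every semisimple Galois representation, and it defines an element $s$ of the centralizer of every Arthur parameter. The multiplicity formula then expresses the action of $z$ on cohomology as a product of three signs. The finite places contribute $1$, by the local hypotheses. The infinite place contributes the same sign once for each pair of consecutive Hodge--Tate weights, and the number of pairs is even. The third sign is a root number, and showing that it equals $1$ is the most delicate step. The last two calculations rest on the regularity of the infinitesimal character, and no classification of groups or parameters is used.

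We should be clear about what is not proved. Hypothesis \ref{AK} is open for general Shimura data, and we do not know how to do without it, so our negative answers are conditional. The argument treats one datum at a time, and gives an unconditional statement for any datum for which the hypothesis is verified. Our results also cast no doubt on the existence of the missing abelian varieties; they say that one must look for them elsewhere.

\section{Notation and Conventions}\label{sec:notation}

Number fields are subfields of $\bQ\subset\C$, $\Gamma_K=\Gal(\bQ/K)$, and $c$ is complex conjugation. We fix a prime $\ell$ and an isomorphism $\iota\colon\C\to\bQl$. Galois representations are continuous and have coefficients in $\bQl$. The cyclotomic character $\kappa$ has Hodge--Tate weight $1$. A representation is \emph{geometric} if it is unramified almost everywhere and de Rham above $\ell$, and \emph{strongly irreducible} if it is irreducible on every open subgroup. Its \emph{monodromy group} is the Zariski closure of its image.

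For $W$ geometric and $v$ finite, $\WD_v(W)$ is the Frobenius-semisimple Weil--Deligne representation, defined by Fontaine's recipe if $v\mid\ell$. We view characters of the Weil group of $K_v$ as characters of $K_v^\times$. Let $\cM$ be the monodromy group of a geometric representation of $\Gamma_\Q$. The Tannakian formalism provides a Hodge--Tate cocharacter of $\cM^0$ and, for each prime $p$, a pair $(\varphi_p\colon W_{\Q_p}\to\cM,\ N_p\in\Lie\cM)$. These are well defined up to conjugacy, and induce the Hodge--Tate weights and $\WD_p$ on all algebraic representations of $\cM$. We choose $\varphi_p$ to induce the natural map to $\pi_0(\cM)$. We identify cocharacters with their derivatives when convenient.

Let $U$ be a geometric representation of $\Gamma_\Q$ with a perfect alternating pairing of multiplier $\kappa$. Its root number is $\epsilon(U)=\epsilon_\infty(U)\prod_p\epsilon_p(U)$. We use two standard formulas (see \cite{tate}). First,
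\begin{equation}\label{epsinf}
\epsilon_\infty(U)=(-1)^{A},\qquad A=\text{the sum of the positive Hodge--Tate weights of }U.
\end{equation}
Second, if $\WD_p(U)=X\oplus X'$ with $X$ and $X'$ Lagrangian subrepresentations, then
\begin{equation}\label{epsp}
\epsilon_p(U)=(\det X)(-1).
\end{equation}
We also recall that for a representation $Y$ of the Weil group of $K_v/\Q_p$,
\begin{equation}\label{detind}
(\det\Ind Y)(-1)=(\det Y)(-1)\cdot(\det\Ind 1)(-1)^{\dim Y}.
\end{equation}

For a Shimura datum $(G,X)$ we write $\IH(G,X)$ for any one of the intersection cohomology groups of the minimal compactification over $\bQ$, at any neat level and with coefficients in any automorphic $\ell$-adic local system. It is a representation of the Galois group of the reflex field.

A representation $\rho\colon\Gamma_F\to\GL_2(\bQl)$, with $F$ totally real, is \emph{of weight two} if it is geometric, strongly irreducible and totally odd, with Hodge--Tate weights $\{0,1\}$ at every embedding. Then $\kappa^{-1}\det\rho$ has finite order. If $\pi$ has parallel weight two and no complex multiplication, then $\rho_\pi=\rho_{\pi,\iota}$, suitably normalized, is of weight two. It is compatible with the local Langlands correspondence at all finite places (\cite{carayol}, \cite{taylor}, \cite{skinner}).

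\section{Descent to the field of moduli}\label{sec:descent}

Everything in this section is unconditional. The next argument is Ribet's for $\Q$-curves (\cite{ribet}). Its combination with solvable descent appears, for spin groups, in \cite[\S5]{pt}.

\begin{prop}\label{descent}
Let $\rho\colon\Gamma_F\to\GL_2(\bQl)$ be of weight two. The $\gamma\in\Gamma_\Q$ such that $\rho^\gamma$ is isomorphic to a twist of $\rho$ on some open subgroup form a group $\Gamma_{F_0}$, with $F_0\subset F$. There is a representation $\rho_0$ of $\Gamma_{F_0}$, of weight two, that agrees with $\rho$ on an open subgroup. Moreover, if a representation $\rho'$ of $\Gamma_L$ is isomorphic to a twist of $\rho$ on an open subgroup, then $L\supset F_0$ and $\rho'$ is a twist of $\rho_0|_{\Gamma_L}$.
\end{prop}

\begin{proof}
Let $P$ be the projectivization of $\rho$. It maps every open subgroup to a Zariski dense subgroup of $\PGL_2$. The elements $\gamma$ in question are those for which some $g\in\PGL_2(\bQl)$ satisfies $P(\gamma x\gamma^{-1})=gP(x)g^{-1}$ for all $x$ near $1$. They form a group containing $\Gamma_F$. By density $g$ is unique, so $P_0(\gamma)=g$ is a continuous homomorphism extending $P$. If the projectivization of $\rho'$ agrees with $P$ near $1$, the same uniqueness shows that $\Gamma_L\subset\Gamma_{F_0}$ and that this projectivization is $P_0|_{\Gamma_L}$. So the last assertion holds for any lift $\rho_0$ of $P_0$.

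The pairs $(\gamma,A)$, with $A\in\GL_2(\bQl)$ lifting $P_0(\gamma)$ and $\det A=\kappa(\gamma)$, form a profinite central extension of $\Gamma_{F_0}$ by $\{\pm1\}$. Tate's theorem (\cite[Theorem 4]{serre}) states that $H^2(\Gamma_{F_0},\Q/\Z)=0$. Hence this extension has a finite-order character $\beta$ with $\beta(1,-1)=-1$. Put $\rho_0(\gamma)=\beta(\gamma,A)^{-1}A$. This lifts $P_0$, and equals $\rho$ on the open subgroup where $\det\rho=\kappa$ and $\beta(x,\rho(x))=1$. It is totally odd because all complex conjugations lie in $\Gamma_F$, and the remaining conditions can be checked on an open subgroup.
\end{proof}

\begin{thm}\label{sufficient}
Let $\pi$ have parallel weight two and no complex multiplication, and let $(F_0,\rho_0)$ be attached to $\rho_\pi$. Suppose that $[F_0:\Q]$ is odd, or that $\rho_0$ is not principal at some finite place $v$. Then, on an open subgroup, $\rho_\pi^\vee$ occurs in $H^1$ of a Shimura curve.
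\end{thm}

\begin{proof}
We have $\gamma\in\Gamma_{F_0}$ exactly when the Frobenius traces of $\ad^0\rho_\pi$ and of its conjugate by $\gamma$ agree over some number field. So $F_0$ does not depend on $(\ell,\iota)$. Choose $(\ell',\iota')$ with $\ell'\geq7$ unramified in $F$ and prime to the level, such that the reduction of $\rho_{\pi,\iota'}$ is irreducible on $\Gamma_{F(\zeta_{\ell'})}$; this holds for all large $\ell'$ (\cite[\S3]{dimitrov}). Then $\rho_{\pi,\iota'}$ is potentially diagonalizable above $\ell'$, by \cite[Lemma 1.4.3]{blggt}.

The descent $\rho_0'$ of $\rho_{\pi,\iota'}$ inherits residual irreducibility and potential diagonalizability, and it is totally odd and Hodge--Tate regular. These are the assumptions of \cite[Theorem C]{blggt}, which makes $\rho_0'$ automorphic over a totally real Galois extension $F'/F_0$. In the first case of the theorem let $L$ be the fixed field of a Sylow $2$-subgroup of $\Gal(F'/F_0)$. In the second let it be the fixed field of a decomposition group at $v$. Either way $F'/L$ is solvable, so by solvable descent (\cite[Lemma 2.2.2]{blggt}) we have $\rho_0'|_{\Gamma_L}\cong\rho_{\pi_L,\iota'}$ for some $\pi_L$ of parallel weight two.

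Comparing Frobenius traces, we see that $\rho_{\pi_L,\iota}$ and $\rho_{\pi,\iota}$ are isomorphic on an open subgroup. By Proposition \ref{descent}, $\rho_{\pi_L,\iota}$ is a twist of $\rho_0|_{\Gamma_L}$. In the first case $[L:\Q]$ is odd. In the second, $L$ has a place $u$ with $L_u=F_{0,v}$, and local-global compatibility shows that $\pi_{L,u}$ is square-integrable. In both cases $\pi_L$ transfers to a quaternion algebra split at exactly one infinite place, and \cite{carayol} applies.
\end{proof}

\section{The conjectures of Arthur and Kottwitz}\label{sec:AK}

Fix a Shimura datum $(G,X)$. Let $\bG$ be the simply connected cover of the derived group of the dual group of $G$, taken over $\bQl$, and let $\fg$ be its Lie algebra. The Hodge cocharacter $\mu$ of $X$ determines the irreducible representation $V_\mu$ of $\bG$ with extreme weight $-\mu$. As we work up to twist, we only need to remember how an Arthur parameter acts on $\bG$ by conjugation. This also removes the distinction between L-algebraic and C-algebraic normalizations.

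\begin{defn}\label{param}
A \emph{parameter} is a triple $\psi=(r,\theta,\lambda)$ as follows.
\begin{enumerate}
\item $r\colon\Gamma_\Q\to\Aut(\bG)=\Aut(\fg)$ is semisimple and geometric.
\item $\theta\colon\SL_2\to\bG$ satisfies $r(\gamma)\circ\theta=\theta\circ\operatorname{Ad}\operatorname{diag}(\kappa(\gamma),1)$. We write $(e_\theta,h_\theta,f_\theta)$ for the associated triple in $\fg$.
\item $\lambda\in\fg$ is a Hodge--Tate cocharacter of the monodromy group of $r$, and is regular.
\item $r(c)$ sends $\lambda-\frac12h_\theta$ to its negative.
\end{enumerate}
\end{defn}

Here $\theta$ is Arthur's $\SL_2$ and $\lambda$ is the infinitesimal character. Conditions (3) and (4) record local-global compatibility at infinity for a cohomological representation.

Let $T\subset\bG$ be the maximal torus centralizing $\lambda$, and let $\delta\in X^*(T)$ be half the sum of the roots that are positive on $\lambda$. Let $S\subset\bG$ be the group of elements fixed by $r(\Gamma_\Q)$ and commuting with $\theta$. Define $S_p$ likewise, with the pair $(\varphi_p,N_p)$ of $r$ in place of $r$. Since $S$ is fixed by the whole monodromy group of $r$, we have $S\subset T$ and $S\subset S_p$.

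We need Arthur's sign character $\epsilon_\psi$ (\cite[\S8]{arthur}) only on elements $s\in S$ with $s^2=1$. For $k\geq1$ put
\[
U_k=\{x\in\fg:\ [e_\theta,x]=0,\ [h_\theta,x]=(2k-1)x,\ \operatorname{Ad}(s)x=-x\}.
\]
If $B$ is the Killing form, then $B(x,(\ad f_\theta)^{2k-1}y)$ is a perfect alternating pairing on $U_k$ with multiplier $\kappa^{2k-1}$. Arthur's definition then reads
\begin{equation}\label{defU}
\epsilon_\psi(s)=\epsilon(U),\qquad U=\bigoplus_{k\geq1}U_k\otimes\kappa^{1-k}.
\end{equation}

Next we recall the Adams--Johnson packet of $\psi$ (\cite{aj}, \cite[\S9]{kottwitz}). Let $T_G\subset G_\R$ be a maximal torus through which some $h\in X$ factors. A member $\Pi_\infty$ of the packet is cohomologically induced from a parabolic subgroup containing a Borel subgroup $B_G\supset T_G$. The choice of $B_G$ identifies $X_*(T_{G,\mathrm{ad}})$ with $X^*(T)$, matching the positive systems, and carries $-\mu_h$ to a weight $w$ of $V_\mu$. In the Whittaker normalization, the character $\langle\cdot,\Pi_\infty\rangle$ of $S$ is the restriction of the one attached to the discrete series with chamber $B_G$ (\cite[\S5.6]{kaletha}, \cite[\S3.2]{taibi}).

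\begin{lem}\label{realpairing}
If $s\in S$ and $s^2=1$, then $\langle s,\Pi_\infty\rangle=w(s)\delta(s)$.
\end{lem}

\begin{proof}
The value is the Tate--Nakayama pairing of $s$ with the class
\[
x\in H^1(\R,T_{G,\mathrm{ad}})=X^*(T)/2X^*(T)
\]
that compares $(G,T_G,B_G)$ with the corresponding triple for a generic discrete series of the quasi-split form. For a simple root $\alpha$ of $G$, the number $\langle\alpha,x\rangle$ is odd exactly when $\alpha$ is compact for one triple and noncompact for the other. For the generic triple all simple roots are noncompact. For ours, $\alpha$ is noncompact exactly when $\langle\alpha,w\rangle$ is odd, since $h(i)$ induces the Cartan involution. As $\langle\alpha,\delta\rangle=1$ for each simple $\alpha$, we get $x\equiv w+\delta$.
\end{proof}

The following is the part we need of Arthur's multiplicity formula (\cite[\S8]{arthur}, normalized as in \cite{kalethaglobal}) and of Kottwitz's description of the cohomology (\cite[\S10]{kottwitz}). As in \cite{jt}, Galois representations replace representations of the Langlands group.

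\begin{hyp}\label{AK}
Let $W$ be a strongly irreducible subquotient of the restriction of $\IH(G,X)$ to an open subgroup. Then there are a parameter $\psi$, a member $\Pi_\infty$ of its Adams--Johnson packet with associated weight $w$, and finite-dimensional representations $\tau_p$ of $S_p/S_p^0$, almost all equal to the trivial character, such that:
\begin{enumerate}
\item (Arthur) The character $\epsilon_\psi$ occurs in the representation $\langle\cdot,\Pi_\infty\rangle\otimes\bigotimes_p\tau_p$ of $S$.
\item (Kottwitz) On a small open subgroup, where $r$ lifts to $\bG$ and so acts on $V_\mu$, a twist of $W$ embeds in the subspace of $V_\mu$ on which $S$ acts through $w$.
\end{enumerate}
\end{hyp}

The $\tau_p$ label the finite components of an automorphic representation within their local packets. We assume nothing else about these packets.

\section{A central involution}\label{sec:involution}

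We first isolate what the representations of Theorems \ref{introhilbert}(2) and \ref{intropol} have in common.

\begin{defn}\label{paired}
Let $V$ be a semisimple geometric representation of $\Gamma_\Q$, with monodromy group $\cM_V$ and Hodge--Tate cocharacter $\lambda_V$. Assume that the derived group $H$ of $\cM_V^0$ is simply connected, and let $z\in H$ be central in $\cM_V$. We say that $(V,z)$ \emph{has $m$ pairs} if the following hold.
\begin{enumerate}
\item There are commuting homomorphisms $j_1,\dots,j_m\colon\SL_2\to H$, conjugate to one another under $\cM_V$, with $z=\prod_aj_a(-1)$. Moreover $\lambda_V-\frac12\sum_ah_a$ commutes with all of them, where $h_a=dj_a(\operatorname{diag}(1,-1))$.
\item For each prime $p$ there is a cocharacter $y_p$ of $H$ that centralizes $(\varphi_p,N_p)$ and satisfies $y_p(-1)=z$.
\end{enumerate}
\end{defn}

Fix such a $(V,z)$, and put $\fh=\Lie H$.

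\begin{lem}\label{action}
The group $H$ acts on every semisimple representation $W$ of an open subgroup of $\Gamma_\Q$, compatibly with restriction, subrepresentations, direct sums, tensor products and duals. The action is trivial on characters and tautological on $V$.
\end{lem}

\begin{proof}
The Lie algebra $\fm$ of the monodromy group of $V\oplus W$ is reductive, and $[\fm,\fm]$ surjects onto $\fh$. So exactly one ideal of $[\fm,\fm]$ maps isomorphically onto $\fh$. Its action on $W$ integrates to $H$, which is simply connected. The compatibilities follow from the uniqueness of this ideal.
\end{proof}

Now let $\psi$ be any parameter, and let $\cM$ be the monodromy group of $V\oplus\fg\oplus\kappa$. By the lemma, $H$ acts on $\fg$ by inner automorphisms, hence through a homomorphism $i\colon H\to\bG$. The uniqueness of the ideal makes $i$ equivariant for $\cM$. Each of $e_\theta,h_\theta,f_\theta$ spans a subrepresentation of dimension at most one, so $i(H)$ commutes with $\theta$. Therefore
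\[
s=i(z)\in S,\qquad s^2=1.
\]

Lift $\lambda$ and the pairs $(\varphi_p,N_p)$ of $r$ to $\cM$. After conjugating the $j_a$ and the $y_p$, we may assume that Definition \ref{paired} refers to the images of these lifts. We also write $j_a$ and $h_a$ for their images under $i$. The vectors $e_\theta,h_\theta,f_\theta$ have Hodge--Tate weights $1,0,-1$, so
\begin{equation}\label{decomp}
\lambda=\tfrac12\sum_ah_a+\tfrac12h_\theta+\nu,
\end{equation}
where $\nu$ commutes with $\theta$ and with every $j_a$. All the terms commute with $\lambda$, and hence lie in $\Lie T$.

\begin{prop}\label{infinity}
There is a sign $e$ such that $\delta(s)=e^m$.
\end{prop}

\begin{proof}
Fix $a$. The element $\lambda-\frac12h_a$ commutes with $j_a$. Write $\fg$ as a sum of irreducible $j_a(\SL_2)$-modules, on each of which this element acts by a scalar $b$. On a summand $\Sym^k$, the eigenvalues of $\lambda$ are the consecutive integers $b-\frac k2,\dots,b+\frac k2$. If one of them is zero, its eigenvector lies in $\Lie T$ by regularity. It is then killed by $h_a$, which forces $b=0$.

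We compute $\delta(h_a)$, which is half the trace of $h_a$ on the part of $\fg$ where $\lambda$ is positive. A summand with $b\neq0$ lies wholly inside or wholly outside this part, so contributes zero. A summand with $b=0$ has $k=2n$ even, and contributes $n(n+1)/2$.

The Killing form makes the eigenspaces for $b$ and $-b$ dual, hence isomorphic, as $\SL_2$-modules. So the number of summands $\Sym^{2n}$ with $b=0$ has the same parity as the total multiplicity $c_n$ of $\Sym^{2n}$ in $\fg$. Thus
\[
\delta(j_a(-1))=(-1)^{\delta(h_a)}=(-1)^{\sum_nc_n\,n(n+1)/2}.
\]
The $j_a$ are conjugate under $\cM$, so the $c_n$ do not depend on $a$. Call the common sign $e$, and take the product over $a$.
\end{proof}

\begin{thm}\label{sign}
Suppose that $m$ is even and that Hypothesis \ref{AK} holds for $(G,X)$. Let $W$ and $\psi$ be as in that hypothesis. Then $z$ acts on $W$ by the scalar $\epsilon_\psi(s)$.
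\end{thm}

\begin{proof}
By equivariance, the cocharacter $i\circ y_p$ takes values in $S_p$. Its value at $-1$ is $s$, so $s\in S_p^0$ and $\tau_p(s)=1$. Part (1) of the hypothesis therefore gives $\langle s,\Pi_\infty\rangle=\epsilon_\psi(s)$. By Lemma \ref{realpairing} and Proposition \ref{infinity}, this says that $w(s)=\epsilon_\psi(s)$. The action of $H$ on $V_\mu$ is through $i$, and twisting does not change the action of $H$. So part (2) shows that $z$ acts on $W$ by $w(s)$.
\end{proof}

\begin{cor}\label{criterion}
Assume Hypothesis \ref{AK} for all Shimura data. Suppose that $m$ is even, that $z$ acts on $V$ by $-1$, and that $\epsilon_\psi(s)=1$ for every parameter $\psi$. Then no strongly irreducible constituent of a restriction of $V$ to an open subgroup is of Shimura type.
\end{cor}

\begin{proof}
On a small open subgroup, the semisimplification of $\IH(G,X)$ is a sum of strongly irreducible representations, and $z$ acts trivially on them by Theorem \ref{sign}. Tensor products of semisimple representations are semisimple. So by Lemma \ref{action}, $z$ acts trivially on every representation of Shimura type.
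\end{proof}

\section{Root numbers}\label{sec:root}

It remains to show that $\epsilon(U)=1$, with $U$ as in \eqref{defU}. The three propositions of this section concern an arbitrary parameter and do not use Hypothesis \ref{AK}.

The space $U$ is a representation of $\cM$, the group $H$ preserves its symplectic form, and $z$ acts by $-1$. So the weights of $y_p$ on $U$ are odd. The sum $X_p$ of the positive weight spaces and the sum of the negative ones are complementary Lagrangian subrepresentations of $\WD_p(U)$. By \eqref{epsp},
\begin{equation}\label{local}
\epsilon_p(U)=(\det X_p)(-1).
\end{equation}

Let $j=\prod_aj_a\colon\SL_2\to H$, so that $j(-1)=z$. Write $U$ as a sum of irreducible $j(\SL_2)$-modules, each lying in one $U_k\otimes\kappa^{1-k}$ and in one eigenspace of $\nu$. We call these \emph{strings}. A string has even dimension $2n$. If $\nu$ acts on it by $b$, then by \eqref{decomp} its Hodge--Tate weights are
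\begin{equation}\label{string}
b-n+1,\ \dots,\ b+n,\qquad\text{with sum }2nb+n.
\end{equation}
In particular $b$ is an integer.

\begin{prop}\label{archimedean}
Every string has $|b|>n$. Moreover $4\mid\dim U$, and $\epsilon_\infty(U)=(-1)^{\dim U/4}$.
\end{prop}

\begin{proof}
Under $j\times\theta$, a string in $U_k$ generates a copy of $\Sym^{2n-1}\otimes\Sym^{2k-1}$ in $\fg$. The eigenvalues of $\lambda$ on this copy include all integers in $[b-n,b+n]$. Now $s$ acts by $-1$ on it, and acts trivially on the kernel $\Lie T$ of $\ad\lambda$. So none of these eigenvalues is zero, and $|b|>n$.

The positive Hodge--Tate weights are therefore exactly the weights of the strings with $b>0$. Since $\nu$ preserves the symplectic form infinitesimally, these strings span half of $U$. The sum of their $n$ is thus $\dim U/4$, and we conclude by \eqref{epsinf} and \eqref{string}.
\end{proof}

\subsection{The two-dimensional case}
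Let $\rho_0\colon\Gamma_{F_0}\to\GL_2(\bQl)$ be of weight two, with field of moduli $F_0$, and principal at every finite place. Let $\Sigma=\Hom(F_0,\bQ)$ and
\[
V=\Ind_{\Gamma_{F_0}}^{\Gamma_\Q}\rho_0=\bigoplus_{\sigma\in\Sigma}V_\sigma .
\]
By the definition of $F_0$, no two $V_\sigma$ become projectively isomorphic on an open subgroup. All automorphisms of $\mathfrak{sl}_2$ are inner, so Goursat's lemma gives $H=\prod_\sigma\SL(V_\sigma)$.

With $z=-1$, the pair $(V,z)$ has $[F_0:\Q]$ pairs. For condition (1), take the isomorphisms $j_\sigma\colon\SL_2\to\SL(V_\sigma)$ adapted to the Hodge--Tate gradings. For condition (2), note that $\WD_p(V)=\bigoplus_{v\mid p}\Ind(\chi_v\oplus\chi_v')$ for characters $\chi_v$ and $\chi'_v$. Let $y_p(t)$ act by $t$ on each $\Ind\chi_v$ and by $t^{-1}$ on each $\Ind\chi_v'$.

\begin{prop}\label{roothilbert}
In this situation $\epsilon(U)=1$.
\end{prop}

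\begin{proof}
For $\mathbf k\in\Z_{\geq0}^\Sigma$ put $R_{\mathbf k}=\bigotimes_\sigma\Sym^{k_\sigma}V_\sigma$ and $M_{\mathbf k}=\Hom_H(R_{\mathbf k},U)$. Then $U$ is the orthogonal sum of the spaces $R_{\mathbf k}\otimes M_{\mathbf k}$ with $|\mathbf k|=\sum k_\sigma$ odd, and $\Gamma_\Q$ permutes them. Fix one orbit, and let $U'$ be the sum over it. Choose $\mathbf k$ in the orbit, with stabilizer $\Gamma_L$. The field $L$ lies in the Galois closure of $F_0$, so it is totally real. Both $R=R_{\mathbf k}$ and $M=M_{\mathbf k}$ are geometric representations of $\Gamma_L$, and $U'=\Ind(R\otimes M)$. By Proposition \ref{archimedean} it suffices to show that $\prod_p\epsilon_p(U')=(-1)^{\dim U'/4}$.

Here $\nu$ commutes with all of $i(H)$. The automorphism $r(c)$ preserves $di(\fh)$ and its centralizer in $\fg$, and these meet in zero. So \eqref{decomp} and Definition \ref{param}(4) give $r(c)\nu=-\nu$. For every $\mathbf k'$ in the orbit, $c$ fixes $\mathbf k'$ and anticommutes with $\nu$ on $M_{\mathbf k'}$, where $\nu$ is invertible by Proposition \ref{archimedean}. Hence $c$ has trace zero on each $M_{\mathbf k'}$. In other words $\dim M=2t$ is even, and
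\[
\det(c_v\mid M)=(-1)^t\quad\text{for every real place $v$ of $L$}.
\]

The representation $R$ is symplectic, with multiplier $\kappa^{|\mathbf k|}$ times a character of finite order. So $M$ is orthogonal with multiplier $\kappa^{1-|\mathbf k|}$ times such a character, and $\det M=\kappa^{(1-|\mathbf k|)t}\chi$ with $\chi$ of finite order. The exponent of $\kappa$ is even, so $\chi(c_v)=(-1)^t$. By global reciprocity,
\[
\prod_{v\nmid\infty}\chi_v(-1)=(-1)^{t[L:\Q]}.
\]

Since $y_p$ takes values in $H$, we have
\[
X_p\cap U'=\bigoplus_{v\mid p}\Ind\bigl(R_v^+\otimes\WD_v(M)\bigr),
\]
where $R_v^+\subset\WD_v(R)$ has dimension $\frac12\dim R$. As $\dim M$ is even, neither $\det R_v^+$ nor the last factor of \eqref{detind} contributes at $-1$. Thus \eqref{local} gives $\epsilon_p(U')=\prod_{v\mid p}\chi_v(-1)^{\dim R/2}$. The product over $p$ is
\[
(-1)^{t[L:\Q]\dim R/2}=(-1)^{\dim U'/4}.\qedhere
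\]
\end{proof}

Combining this with Corollary \ref{criterion} and Proposition \ref{descent}, we obtain the second half of Theorem \ref{introhilbert}. Modularity plays no role in it.

\begin{thm}\label{necessary}
Assume Hypothesis \ref{AK} for all Shimura data. Let $\rho$ be of weight two, and let $(F_0,\rho_0)$ be attached to it. If $[F_0:\Q]$ is even and $\rho_0$ is principal at every finite place, then $\rho$ is not of Shimura type.
\end{thm}

\begin{cor}\label{curves}
Assume Hypothesis \ref{AK} for all Shimura data. Let $E$ be a non-CM elliptic curve with everywhere good reduction over a real quadratic field $F$, not isogenous over $\bQ$ to its conjugate. Then $V_\ell(E)\otimes\bQl$ is not of Shimura type, for any $\ell$.
\end{cor}

\begin{proof}
This representation is of weight two by Serre's open image theorem, and $F_0=F$ by Faltings's isogeny theorem. All its Weil--Deligne representations are unramified, so it is principal everywhere.
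\end{proof}

\begin{rmk}
The standard example is Pinch's curve over $\Q(\sqrt{509})$, studied in \cite{sw}. By \cite{blasius} its symmetric square is of Shimura type. So, under Hypothesis \ref{AK}, being of Shimura type is not preserved by lifting along $\mathrm{GSpin}_3\to\mathrm{SO}_3$, even when the lift is motivic.
\end{rmk}

\subsection{The polarized case}
Let $\rho\colon\Gamma_K\to\GL_n(\bQl)$ be as in Theorem \ref{intropol}, and let $V$ be its induction to $\Gamma_\Q$. Then $H=\SL_n$, acting on $V=\rho\oplus\rho^c$ by the standard representation and its dual.

With $z=-1$, the pair $(V,z)$ has $n/2$ pairs, an even number. For condition (1), take the root subgroups attached to the pairs of consecutive weights; they are conjugate in $H$. For condition (2), choose $w\mid p$, write $\WD_w(\rho)=A\oplus A'$ as in the theorem, and let $y_p(t)$ act by $t$ on $A$ and by $t^{-1}$ on $A'$. If $w=w^c$, the other coset of the Weil group carries $A$ and $A'$ to their annihilators in $\rho^c$, because they are isotropic. On these annihilators $y_p(t)$ again acts by $t$ and $t^{-1}$, as required.

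\begin{prop}\label{rootpol}
In this situation $\epsilon(U)=1$.
\end{prop}

\begin{proof}
Put $q=\dim U/4$. As $4\mid n$, the group $H$ contains the scalar $I=\sqrt{-1}$, with $I^2=z$. It is fixed by $\Gamma_K$ and inverted by $c$. So its two eigenspaces $Y$ and $Y^c$ on $U$ are Lagrangian, and $U=\Ind_{\Gamma_K}^{\Gamma_\Q}Y$. The character $\chi=\kappa^{-q}\det Y$ satisfies $\chi\chi^c=1$, so its Hodge--Tate weights have the form $(a,-a)$. We may choose the strings so that $Y$ is a sum of strings. Their half-dimensions add up to $q$, so \eqref{string} shows that $a$ is even.

Choose $\xi\in K^\times$ with $\xi^c=-\xi$, and let $\omega$ be the quadratic character of $K/\Q$. We claim that for every $p$,
\begin{equation}\label{claim}
\epsilon_p(U)=\omega_p(-1)^q\prod_{w\mid p}\chi_w(\xi).
\end{equation}
Let $Y^+$ and $Y^-$ be the parts of $Y$ on which $y_p$ has positive and negative weights.

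If $p$ splits as $ww^c$, then $X_p$ is the sum of $Y^+$ and an unramified twist of the dual of $Y^-$. So $\epsilon_p(U)=\chi_w(-1)$ by \eqref{local}. This proves the claim, since $\omega_p=1$ and $\chi_{w^c}(\xi)=\chi_w(-\xi)^{-1}$.

If there is one place $w$ above $p$, then $X_p=\Ind Y^+$ and $\dim Y^+=q$. With $\eta=\det Y^+$, formulas \eqref{local} and \eqref{detind} give $\epsilon_p(U)=\omega_p(-1)^q\eta(-1)$. The space $Y^-$ pairs perfectly with the conjugate of $Y^+$, so $\chi_w=\eta/\eta^c$. Hence $\chi_w(\xi)=\eta(-1)$, which proves the claim.

Finally, the product formula for the algebraic Hecke character attached to $\chi$ gives $\prod_w\chi_w(\xi)=(\xi/\xi^c)^{\pm a}=1$, while $\prod_p\omega_p(-1)=-1$. By \eqref{claim}, $\prod_p\epsilon_p(U)=(-1)^q$, and this equals $\epsilon_\infty(U)$ by Proposition \ref{archimedean}.
\end{proof}

Corollary \ref{criterion} now gives our last result.

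\begin{thm}\label{polarized}
Assume Hypothesis \ref{AK} for all Shimura data. Then no representation $\rho$ as in Theorem \ref{intropol} is of Shimura type.
\end{thm}

\begin{thebibliography}{99}

\bibitem{aj} J.~Adams and J.~Johnson, \emph{Endoscopic groups and packets of non-tempered representations}, Compositio Math. 64 (1987).

\bibitem{arthur} J.~Arthur, \emph{Unipotent automorphic representations: conjectures}, Ast\'erisque 171--172 (1989).

\bibitem{blggt} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem{blasius} D.~Blasius, \emph{Elliptic curves, Hilbert modular forms, and the Hodge conjecture}, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004.

\bibitem{br} D.~Blasius and J.~Rogawski, \emph{Motives for Hilbert modular forms}, Invent. Math. 114 (1993).

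\bibitem{carayol} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup\'er. 19 (1986).

\bibitem{ch} G.~Chenevier and M.~Harris, \emph{Construction of automorphic Galois representations, II}, Camb. J. Math. 1 (2013).

\bibitem{dimitrov} M.~Dimitrov, \emph{Galois representations modulo $p$ and cohomology of Hilbert modular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).

\bibitem{jt} C.~Johansson and J.~Thorne, \emph{On subquotients of the \'etale cohomology of Shimura varieties}, arXiv:1908.10429.

\bibitem{kaletha} T.~Kaletha, \emph{Rigid inner forms of real and $p$-adic groups}, Ann. of Math. 184 (2016).

\bibitem{kalethaglobal} T.~Kaletha, \emph{Global rigid inner forms and multiplicities of discrete automorphic representations}, Invent. Math. 213 (2018).

\bibitem{kottwitz} R.~Kottwitz, \emph{Shimura varieties and $\lambda$-adic representations}, in Automorphic Forms, Shimura Varieties, and $L$-functions I, Academic Press, 1990.

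\bibitem{pt} S.~Patrikis and S.~Tang, \emph{Potential automorphy of $\mathrm{GSpin}_{2n+1}$-valued Galois representations}, arXiv preprint, 2019.

\bibitem{ribet} K.~Ribet, \emph{Abelian varieties over $\Q$ and modular forms}, in Modular Curves and Abelian Varieties, Progr. Math. 224, Birkh\"auser, 2004.

\bibitem{serre} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic Number Fields (Durham, 1975), Academic Press, 1977.

\bibitem{shin} S.~W.~Shin, \emph{Galois representations arising from some compact Shimura varieties}, Ann. of Math. 173 (2011).

\bibitem{skinner} C.~Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. 14 (2009).

\bibitem{sw} J.~Socrates and D.~Whitehouse, \emph{Unramified Hilbert modular forms, with examples relating to elliptic curves}, Pacific J. Math. 219 (2005).

\bibitem{taibi} O.~Ta\"ibi, \emph{Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups}, J. Eur. Math. Soc. 21 (2019).

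\bibitem{tate} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, part 2, Amer. Math. Soc., 1979.

\bibitem{taylor} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. 98 (1989).

\end{thebibliography}

\end{document}
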